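# Poles and clustering of Jack and Macdonald polynomials for arbitrary partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every partition λ and every number of variables, we determine the exact order of the pole of the Macdonald polynomial $P_\lambda$ at $t^{k+1}q^{r-1}=1$, and of the Jack polynomial at $\alpha=-(k+1)/(r-1)$. For the leading Laurent coefficient we find the largest cluster on which it does not vanish. We prove a clustering theorem for clusters of unequal sizes, and we compute the one-cluster quotient explicitly. For quasistaircases we prove a complete factorization with several clusters. It contains the Baratta–Forrester identity and the third clustering conjecture of Bernevig and Haldane.

## 1. Introduction

Fix $k\ge1$ and $r\ge2$, and put $m=k+1$, $\ell=r-1$. Partitions have a specified number of parts, and zero parts are allowed. If λ has $N$ parts, then $P_\lambda$ is the monic polynomial in $N$ variables, and we set $\lambda_0=+\infty$, $\lambda_{N+1}=-\infty$.

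A partition κ with $n$ parts is *admissible* if $\kappa_i-\kappa_{i+k}\ge r$ for $1\le i\le n-k$. Every admissible partition contains the *staircase* $\delta(n)$, where $\delta(n)_i=r\lfloor (n-i)/k\rfloor$. For κ admissible and $s\ge1$ put
$$\kappa^{[s]}=(\kappa_1+s\ell+1,\dots,\kappa_n+s\ell+1,\,0^{sm-1}).$$
The partitions $\delta(n)^{[s]}$ are the *quasistaircases*. Note that $\delta(n)^{[1]}=\delta(n+k)$.

### 1.1 Previous results

For Jack polynomials assume $\gcd(\ell,m)=1$ and $\alpha=-m/\ell$. Bernevig and Haldane [BH] conjectured three clustering properties, which are restated in [CDL, §3.3].

* Baratta and Forrester [BF] proved
$$P^{(\alpha)}_{\delta(n)^{[s]}}(x_1,\dots,x_n,z,\dots,z)=\prod_{i=1}^n(x_i-z)^{s\ell+1}\,P^{(\alpha)}_{\delta(n)}(x)\tag{1}$$
and conjectured a Macdonald analogue. Dunkl and Luque [DL] proved the rectangular case. Colmenarejo, Dunkl and Luque [CDL] treated quasistaircases.
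* Berkesch Zamaere, Griffeth and Sam [BGS] proved the divisibility statements in the first two conjectures. Their theorem covers the Jack polynomials indexed by the partitions (5) below, with all clusters of one size $dm$ except for a single one of size $dm-1$. It does not identify the quotient, and they leave the Macdonald analogue open.
* The third conjecture is a factorization for $s-1$ clusters of size $2k+1$. For $s=2$ it is a case of (1). I know of no earlier proof for general $s$.
* Sufficient conditions for the absence of a pole are given in [FJMM, KMSV, BGS], and for nonsymmetric staircases in [CGL]. I know of no earlier formula for the pole order valid for all λ and $N$.

### 1.2 Definitions

Let $g=\gcd(\ell,m)$. Let Γ be the irreducible curve $q^{\ell/g}t^{m/g}=\zeta$, where ζ is a primitive $g$-th root of unity. Let $v$ be the order of vanishing along Γ on $\mathbb C(q,t)$. Write $\mathcal O$ for its valuation ring, $\varepsilon=1-q^\ell t^m$ for a uniformizer, and $K$ for the residue field.

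In $K$ we have $q^at^b=1$ exactly when $(a,b)\in\mathbb Z(\ell,m)$. For such $(a,b)\neq(0,0)$ we have $v(1-q^at^b)=1$. The valuation of a polynomial is the minimum valuation of its coefficients.

For λ with $N$ parts put $\langle\lambda\rangle=(q^{\lambda_i}t^{N-i})_{i=1}^N$. A *wheel* is an $m$-tuple $z\langle\beta\rangle$, in any order, with $\ell\ge\beta_1\ge\dots\ge\beta_m=0$. We use two statistics.

* $h(\lambda)$ is the number of *resonances* of λ. These are the pairs $(i,d)$ of positive integers with $i+dm\le N+1$ and
$$\lambda_{i+dm}<\lambda_i-d\ell\le\lambda_{i+dm-1}.$$
* $w(\lambda)$ is the largest number of disjoint wheels that can be formed from the $N$ entries of $\langle\lambda\rangle$, viewed in $K$.

The second statistic depends only on the points $(i,\lambda_i)$ modulo $(m,-\ell)$. Section 4 gives a greedy algorithm for it.

The *string* of length $e$ based at $z$ is $(zt,zt^2,\dots,zt^e)$. Let $C_d(z)$ be the string of length $dm-1$ based at $z$. Put
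$$F_d(x,z)=\prod_{a=0}^{d\ell}(x-q^{-a}z),\qquad (a)_e=\frac{(a;q)_\infty}{(aq^e;q)_\infty}\quad(e\in\mathbb Z).$$

### 1.3 New results

**Theorem 1.** *Let λ be any partition with $N$ parts, and put $h=h(\lambda)$, $w=w(\lambda)$.*

*(a) The pole of $P_\lambda$ along Γ has order exactly $h-w$. In particular, $P_\lambda$ is regular there if and only if $h=w$. This part also holds for $m=1$, where $w=N$.*

*Let $\widehat P_\lambda$ be the reduction to $K$ of $\varepsilon^{h-w}P_\lambda$.*

*(b) In $\widehat P_\lambda$ substitute strings of lengths $e_1,\dots,e_p$, based at independent variables $z_1,\dots,z_p$, and leave the other variables $x_1,\dots,x_n$ free. If $\sum_j\lfloor e_j/m\rfloor>w$, the result is zero. If $\sum_j\lfloor e_j/m\rfloor=w$, it is divisible by*
$$\prod_{j:\ m\mid e_j+1}\ \prod_{i=1}^nF_{(e_j+1)/m}(x_i,z_j).$$

*(c) Substituting a single string of length $e\le N$ in $\widehat P_\lambda$ gives zero if and only if $e\ge(w+1)m$.*

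Next we compute the quotient for one cluster. Let $s\ge1$ and $n=N-sm+1\ge1$. Let $S_s(\lambda)$ be the set of admissible μ with $n$ parts such that, for all $1\le i\le n$,
$$\mu_i\ge\lambda_{i+sm-1},\tag{S1}$$
$$\mu_i+(s-c)\ell\notin[\lambda_{i+cm},\lambda_{i+cm-1})\quad\text{for all integers }c<s\text{ with }i+cm\ge1.\tag{S2}$$
This set is finite, by (S2) with $i=1$, $c=0$. For μ satisfying (S1) define
$$A_{\lambda\mu}=t^{\sum_i(i-1)\mu_i-(n-1)|\lambda|}\,P_\lambda(\langle0\rangle)\prod_{1\le i<j\le n}\frac{(qt^{j-i})_{\mu_i-\mu_j}}{(qt^{j-i-1})_{\mu_i-\mu_j}}\prod_{i=1}^n\prod_{j=1}^N\frac{(qt^{j-i-sm})_{\mu_i-\lambda_j}}{(qt^{j-i-sm+1})_{\mu_i-\lambda_j}},\tag{2}$$
where, by [M, VI (6.17)],
$$P_\lambda(\langle0\rangle)=\prod_{(i,j)\in\lambda}t^{i-1}\frac{1-q^{j-1}t^{N-i+1}}{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}.\tag{3}$$
By (S1), every factor of (2) is finite and nonzero in $\mathbb C(q,t)$.

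**Theorem 2.** *Let λ be any partition with $N$ parts, put $s=w(\lambda)+1$, and suppose $n=N-sm+1\ge1$. Then $S_s(\lambda)$ is nonempty. For each $\mu\in S_s(\lambda)$, the element $\varepsilon^{h(\lambda)-w(\lambda)}A_{\lambda\mu}$ has a finite nonzero reduction $\widehat A_{\lambda\mu}\in K$, and*
$$\widehat P_\lambda(x_1,\dots,x_n,C_s(1))=\prod_{i=1}^n(x_i)_{s\ell+1}\sum_{\mu\in S_s(\lambda)}\widehat A_{\lambda\mu}P_\mu(x).\tag{4}$$

With $n=N-sm+1$, the partitions of [BGS, Theorem 1.1] are those for which, for $i\ge1$,
$$\lambda_i-\lambda_{i+k}\ge\begin{cases}r,&i\le n-k,\\ s\ell+1,&n-k<i\le n,\end{cases}\qquad \lambda_i-\lambda_{i+m}\le\ell\quad(n<i\le N-m).\tag{5}$$
They include every $\kappa^{[s]}$.

**Corollary 3.** *(a) If λ satisfies (5), then $h(\lambda)=w(\lambda)=s-1$. So $P_\lambda$ is regular, and Theorem 1(b) contains the Macdonald analogue of [BGS, Theorem 1.1].*

*(b) The set $S_s(\kappa^{[s]})$ consists of the partitions μ with $\mu_i\le\kappa_i$ for $i\le n$ and $\mu_i\ge\kappa_{i+k}+r$ for $i\le n-k$. It has exactly one element if and only if $\kappa=\delta(n)$.*

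So, among the partitions $\kappa^{[s]}$, identity (1) and its Macdonald analogue are precisely the one-term case of (4).

For several clusters define
$$G_d=\prod_{b=1}^k\prod_{u=1}^{(d-1)\ell}(t^b-q^u),\qquad R_{d,e}(z,y)=\prod_{b=1}^kF_d(t^by,z)\,\frac{F_e(t^bz,y)}{F_1(t^bz,y)}.$$
Then $G_d\ne0$ in $K$, and $R_{d,e}$ is a product of $k((d+e-1)\ell+1)$ linear forms.

**Theorem 4.** *Let $p\ge1$, $n\ge0$ and $d_1,\dots,d_p\ge1$. Put $s=1+\sum_j(d_j-1)$ and $\lambda=\delta(n+(p-1)k)^{[s]}$. Then, over $K$,*
$$P_\lambda\big(x,C_{d_1}(z_1),\dots,C_{d_p}(z_p)\big)=\frac{G_{d_1}\cdots G_{d_p}}{G_s}\prod_{i<j}R_{d_i,d_j}(z_i,z_j)\prod_{j=1}^p\prod_{i=1}^nF_{d_j}(x_i,z_j)\;P_{\delta(n)}(x).\tag{6}$$

**Theorem 5.** *Let $\gcd(\ell,m)=1$. Theorems 1 and 2 and Corollary 3 hold for Jack polynomials at $\alpha=-m/\ell$, with the following replacements:*

* *ε becomes $\ell+m/\alpha$, and strings become tuples of equal variables;*
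* *$F_d(x,z)$ becomes $(x-z)^{d\ell+1}$, and $(x)_{s\ell+1}$ becomes $(1-x)^{s\ell+1}$;*
* *in (2) and (3), monomials become $1$ and each $1-q^at^b$ becomes $a+b/\alpha$.*

*Moreover, in the notation of Theorem 4, if $z_j$ is repeated $d_jm-1$ times, then*
$$P^{(\alpha)}_\lambda(x,z_1,\dots,z_1,\dots,z_p,\dots,z_p)=B\prod_{i<j}(z_i-z_j)^{k((d_i+d_j-1)\ell+1)}\prod_{j=1}^p\prod_{i=1}^n(x_i-z_j)^{d_j\ell+1}\;P^{(\alpha)}_{\delta(n)}(x),\tag{7}$$
*where*
$$B=\frac{g_{d_1}\cdots g_{d_p}}{g_s}\prod_{i<j}(-1)^{k(d_i\ell+1)},\qquad g_d=\prod_{b=1}^k\prod_{u=1}^{(d-1)\ell}(mu+\ell b).$$

The case $p=1$ of (7) is (1). When all $d_j=2$, the exponents are $k(3r-2)$ and $2r-1$. This is the third Bernevig–Haldane conjecture, with its constant determined.

**Examples** ($\alpha=-2$). Here $w(\lambda)$ is the largest number of disjoint pairs of consecutive integers among the numbers $2\lambda_i+i$. For $\lambda=(2,2,0)$, $(2,2,0,0)$ and $(3,2,1,0)$ we get $(h,w)=(1,1)$, $(3,2)$ and $(3,2)$. The pole orders are therefore $0$, $1$ and $1$.

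For $\lambda=(6,4,0^5)$ and $d_1=d_2=2$ we get $B=-3/5$. Multiplying by the hook product $5760$ gives the constant $-3456$ computed in [CDL, §3.3].

### 1.4 Tools

We use standard facts from [M, Ch. VI], an identity of Warnaar stated in Section 3, and the following theorem.

**Wheel theorem** [FJMM]. *The $P_\mu$ with μ admissible are regular along Γ. They form a basis of the space of symmetric polynomials over $K$ that vanish whenever $m$ of the variables form a wheel.*

The idea of combining evaluation symmetry with a count of the zeros of (3) comes from Kasatani, Miwa, Sergeev and Veselov [KMSV] and from Kasatani [K]. Drawing the boundary of a partition on a cylinder, as in Section 4, is an idea of Loehr and Warrington [LW].

## 2. Lower bounds for valuations

Put $U_\lambda=\varepsilon^{h(\lambda)}P_\lambda$. Theorem 1(a) says that $v(U_\lambda)=w(\lambda)$. Lemma 6, Lemma 7(a) and Proposition 8 allow $m=1$.

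**Lemma 6.** $v(U_\lambda(\langle0\rangle))=\lfloor N/m\rfloor$.

*Proof.* Adding a constant to all parts does not change $h$, and it multiplies $P_\lambda(\langle0\rangle)$ by a power of $t$. So assume $\lambda_N>N\ell$. The numerator of (3) then has one simple zero for each $d$ with $1\le d\le N/m$. A denominator factor vanishes exactly when $j=\lambda_i-d\ell$ and $\lambda'_j=i+dm-1$ for some $d\ge1$. Such cells correspond bijectively to the resonances $(i,d)$. ∎

The evaluation symmetry [M, VI (6.6)] states that $P_\lambda(\langle\mu\rangle)/P_\lambda(\langle0\rangle)$ is symmetric in λ and μ. With Lemma 6 it gives
$$v(U_\lambda(\langle\mu\rangle))=v(U_\mu(\langle\lambda\rangle)).\tag{8}$$

Write $\nu\sim\mu$ if $\langle\nu\rangle$ and $\langle\mu\rangle$ are equal as multisets in $K$. Equivalently, there is a permutation σ with
$$\sigma(i)\equiv i\pmod m,\qquad \nu_i=\mu_{\sigma(i)}+\ell\,\frac{\sigma(i)-i}{m}.\tag{9}$$
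Call μ *minimal* if no partition $\nu<\mu$, in dominance order, satisfies $\nu\sim\mu$.

**Lemma 7.** *(a) If μ is minimal, then $v(P_\mu)=0$.*

*(b) Let μ be admissible and let $f$ be a symmetric polynomial. Then the coefficient of $P_\mu$ in the Macdonald expansion of $f$ has valuation at least $v(f)$.*

*Proof.* The Macdonald operators have matrices over $\mathbb Z[q,t]$ in the monomial basis. Their eigenvalues on $P_\nu$ are the elementary symmetric functions of $\langle\nu\rangle$ [M, VI.3–4]. If $\nu\not\sim\mu$, one of these operators, $D$, has eigenvalues $a_\nu,a_\mu$ that differ in $K$. Then $(D-a_\nu)/(a_\mu-a_\nu)$ kills $P_\nu$, fixes $P_\mu$, and does not decrease $v$.

For (a), apply the product of these operators over all $\nu<\mu$ to the monomial symmetric function indexed by μ. The result is $P_\mu$, which is monic.

For (b), the same argument applies once we show that $\nu\sim\mu$ forces $\nu=\mu$. If σ in (9) is not the identity, then $\sigma(i)-\sigma(i+1)=dm-1$ for some $i$ and some $d\ge1$. Since $dm-1\ge dk$,
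$$\nu_i-\nu_{i+1}=d\ell-(\mu_{\sigma(i+1)}-\mu_{\sigma(i)})\le d\ell-dr<0,$$
which is impossible. ∎

**Proposition 8.** *Let $\beta^1,\dots,\beta^p$ be minimal partitions with $N$ parts in total. Then, as a polynomial in $z_1,\dots,z_p$,*
$$v\big(U_\lambda(z_1\langle\beta^1\rangle,\dots,z_p\langle\beta^p\rangle)\big)\ge\sum_jh(\beta^j).$$

*Proof.* Add $M_j\ge0$ to every part of $\beta^j$ and concatenate the blocks to form μ. Choose the $M_j$ so that the drop from each block to the next exceeds $2N\ell$. In a resonance $(i,d)$ of μ, the indices $i$ and $i+dm-1$ lie in the same block. If $i+dm$ lies in the next block, the strict inequality is automatic. Hence $h(\mu)=\sum_jh(\beta^j)$.

Suppose $\nu\le\mu$ and $\nu\sim\mu$. By (9), $|\nu_i-\mu_{\sigma(i)}|\le N\ell$. Since ν is weakly decreasing, σ preserves each block. So ν and μ have equal block sums. After subtracting $M_j$, the $j$-th block of ν is therefore a partition dominated by $\beta^j$ and equivalent to it. Thus $\nu=\mu$, and μ is minimal.

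By (8) and Lemma 7(a), $v(U_\lambda(\langle\mu\rangle))\ge h(\mu)$. This is the required bound at the point $z_j=q^{M_j}t^{N_j}$, where $N_j$ is the number of parts in later blocks.

The $M_j$ can range independently over arbitrarily long intervals, and $q$ is not a root of unity in $K$. A nonzero polynomial over $K$ cannot vanish on all the resulting grids. So the valuation of our polynomial is attained at one of these points. ∎

For $m\ge2$ we use three kinds of minimal blocks.

* **(B1)** $\beta=(0^e)$, with $h(\beta)=\lfloor e/m\rfloor$. This gives a string, or a free variable if $e=1$.
* **(B2)** A wheel shape β, with $h(\beta)=1$. It has $m$ parts, so σ in (9) must be the identity.
* **(B3)** $\beta=(a,0^{dm-1})$ with $0\le a\le d\ell$. Its resonances are $(dm+1-cm,\,c)$ for $1\le c\le d$, so $h(\beta)=d$. Relation (9) preserves the sum of the parts in each residue class of indices modulo $m$. So $\nu\sim\beta$ forces $\nu_2=0$, and hence $\nu=\beta$.

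**Lemma 9.** *If the reduction of $\xi\in\mathcal O^N$ contains $j$ disjoint wheels, then $v(U_\mu(\xi))\ge j$ for every μ.*

*Proof.* Let the wheels have shapes $\beta^1,\dots,\beta^j$. Write the $m$ variables belonging to the $a$-th wheel as
$$z_a\langle\beta^a\rangle+(y_{a,1},\dots,y_{a,k},0).$$
This is an invertible linear change of variables over $\mathcal O$. At ξ, every $y_{a,i}$ lies in $\varepsilon\mathcal O$.

Expand $U_\mu$ in monomials in the $y_{a,i}$. A monomial of degree $D$ involves at most $D$ wheels. Its coefficient is unchanged if we set $y=0$ in all the other wheels. By Proposition 8 with blocks (B1) and (B2), that coefficient has valuation at least $j-D$. So every term has valuation at least $j$ at ξ. ∎

By (8) and Lemma 9, $v(U_\lambda(\langle\mu\rangle))\ge w(\lambda)$ for all μ. The grid argument in Proposition 8 now gives
$$v(U_\lambda)\ge w(\lambda).\tag{10}$$

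## 3. The coefficients $A_{\lambda\mu}$

Let λ have $N$ parts and let $X=x_1+\dots+x_n$. Comparing coefficients of $Q_\lambda(Y)$ in Warnaar's Cauchy identity [W, Theorem 1.2], with $a=q/u$ and $X$ replaced by $X/t$, gives in plethystic notation
$$
\begin{aligned}
&P_\lambda\Big[X+t\frac{1-u}{1-t}\Big]\prod_{i=1}^n\frac{(qx_i/(tu);q)_\infty}{(x_i;q)_\infty}\\
&\quad=t^{(1-n)|\lambda|}P_\lambda\Big[\frac{1-ut^n}{1-t}\Big]\sum_\mu Q_\mu\Big[\frac{1-qt^{N-1}/u}{1-t}\Big]\prod_{i=1}^n\prod_{j=1}^N\frac{(qt^{j-i-1}/u)_{\mu_i-\lambda_j}}{(qt^{j-i}/u)_{\mu_i-\lambda_j}}\;P_\mu(x).
\end{aligned}
$$
Here $q,t,u$ are generic, $Q_\mu$ is the basis dual to $P_\mu$, and μ runs over partitions with $n$ parts.

Take $n=N-sm+1\geq1$ and $u=t^{sm-1}$. By the branching and Pieri rules, only those μ satisfying (S1) occur on the left. Also [W, §2]
$$Q_\mu\Big[\frac{1-qt^{n-1}}{1-t}\Big]=t^{\sum_i(i-1)\mu_i}\prod_{1\le i<j\le n}\frac{(qt^{j-i})_{\mu_i-\mu_j}}{(qt^{j-i-1})_{\mu_i-\mu_j}}.$$
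We obtain an identity of power series over $\mathbb C(q,t)$:
$$P_\lambda(x,C_s(1))\prod_{i=1}^n\frac{(qt^{-sm}x_i;q)_\infty}{(x_i;q)_\infty}=\sum_{\mu\text{ satisfying (S1)}}A_{\lambda\mu}P_\mu(x).\tag{11}$$
By the $q$-binomial theorem, the product on the left has coefficients in $\mathcal O$. Its reduction is $\prod_i1/(x_i)_{s\ell+1}$.

**Lemma 10.** *Let μ be admissible and satisfy (S1). Let $b$ be the number of pairs $(i,c)$ violating (S2). Then*
$$v(\varepsilon^{h(\lambda)}A_{\lambda\mu})=s-1+b.$$

*Proof.* Write $[\,\cdot\,]$ for the indicator of a statement. The element $(qt^a)_e$ is a unit unless $m\mid a$, and
$$v\big((qt^{dm})_e\big)=\begin{cases}[e\ge d\ell],&d\ge1,\\0,&d=0,\ e\ge0,\\-[e<d\ell],&d\le-1.\end{cases}$$
Admissibility gives $\mu_i-\mu_j\ge d\ell$ whenever $j-i\ge dm\ge0$. Put $f=\lfloor(n-1)/m\rfloor$ and $a_+=\max(a,0)$. We go through the factors of (2).

By Lemma 6, $\varepsilon^{h(\lambda)}P_\lambda(\langle0\rangle)$ contributes $\lfloor N/m\rfloor=s+f$.

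The product over $i<j$ contributes $\sum_{d\ge1}\big((n-dm)_+-(n-dm-1)_+\big)=f$.

In the last product, the only relevant factors are the numerators with $j=i+cm$ and the denominators with $j=i+cm-1$, for $c\in\mathbb Z$.

* For $c=s$ they are units, by (S1).
* For $c=s+d$ with $d\ge1$, (S1) gives $\lambda_j\le\mu_{i+dm}\le\mu_i-d\ell$. So each has valuation $1$. There are $(n-dm-1)_+$ numerators and $(n-dm)_+$ denominators. The total over $d$ is $-f$.
* For $c<s$ and $i+cm\ge2$, the numerator and denominator together contribute
$$[\mu_i+(s-c)\ell<\lambda_{i+cm-1}]-[\mu_i+(s-c)\ell<\lambda_{i+cm}].$$
This is $1$ if $(i,c)$ violates (S2), and $0$ otherwise. For the $f+1$ pairs with $i+cm=1$ the denominator is absent, so the contribution is one less than this expression. The total is $b-(f+1)$.

The sum is $(s+f)+f-f+b-(f+1)=s-1+b$. ∎

## 4. A greedy lattice path

**Proposition 11.** *For every λ there is an integer $s$ with $1\le s\le w(\lambda)+1$ such that either $N<sm$ or $S_s(\lambda)\ne\emptyset$.*

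*Proof.* Consider paths in $\mathbb Z^2$ with steps
$$H:(i,y)\to(i,y-1),\qquad V:(i,y)\to(i+1,y).$$
Call $i$ the *row* and $i-y$ the *time*. Each step increases the time by one.

Let γ be the doubly infinite boundary path of λ. It takes a $V$ step at $(i,\lambda_i)$ for $1\le i\le N$. It takes an $H$ step at $(i,y)$ for $1\le i\le N+1$ and $\lambda_i<y\le\lambda_{i-1}$.

Call two points *congruent* if they differ by a multiple of $\tau=(m,-\ell)$. Call a point *open* if it is congruent to the starting point of an $H$ step of γ. Let $\gamma^*$ begin along the initial ray of γ, and let it take an $H$ step at open points and a $V$ step at all other points. It has the following properties.

**(i)** *Every step of $\gamma^*$ is congruent to a step of γ.* By induction the current point is congruent to a point of γ. If it is not open, γ leaves that point by a $V$ step.

**(ii)** *Once $\gamma^*$ meets a translate $\gamma+c\tau$, its row at every later time is at most the row of that translate.* Indeed, whenever the two paths are at the same point and the translate takes an $H$ step, so does $\gamma^*$.

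By (ii) with $c=0$, the path $\gamma^*$ has a finite number $N'\le N$ of $V$ steps. They start at points $(i,\rho_i)$ with $\rho_1\ge\dots\ge\rho_{N'}$.

**(iii)** *No two points of $\gamma^*$ are congruent.* The stepping rule depends only on the congruence class. So two congruent points would make $\gamma^*$ eventually periodic, with infinitely many $V$ steps.

**(iv)** *We have $\rho_i-\rho_{i+k}\ge r$ for all $i\le N'-k$.* Otherwise take the largest $i$ for which this fails. Then $\rho_{i+m}<\rho_i-\ell\le\rho_{i+k}$, where $\rho_{N'+1}=-\infty$. So $\gamma^*$ contains both $(i,\rho_i)$ and $(i+m,\rho_i-\ell)$, contradicting (iii).

The function $\ell i+my$ is constant on congruence classes. It tends to $-\infty$ along the final ray of $\gamma^*$, and it is bounded below on γ outside the final ray. By (i), the two final rays are eventually congruent. Hence
$$N'=N-(s-1)m\quad\text{for some }s\ge1.$$

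*We show that $s-1\le w(\lambda)$.* Project both paths to the directed graph $\mathbb Z^2/\mathbb Z\tau$. By (i) and (iii), we can delete the edges of $\gamma^*$ from the multiset of edges of γ. What remains is finite, has $(s-1)m$ edges of type $V$, and has equal in-degree and out-degree at every vertex. So it decomposes into simple directed cycles.

Each cycle has $dm$ steps $V$ and $d\ell$ steps $H$, for some $d\ge1$. Count the $V$ steps in a window of $m+\ell$ cyclically consecutive steps. This count has average $m$ and changes by at most one as the window slides. So some window has exactly $m$ steps $V$, and it is a closed walk. As the cycle is simple, $d=1$.

The $V$ steps of a cycle therefore lift to steps starting at $(i,y_1),\dots,(i+m-1,y_m)$, with $y_1\ge\dots\ge y_m\ge y_1-\ell$. The element $q^yt^{N-i}\in K$ depends only on the class of $(i,y)$. So the corresponding $m$ entries of $\langle\lambda\rangle$ form a wheel. There are $s-1$ cycles, which proves the inequality.

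*Now suppose $n=N-sm+1\ge1$.* Then $n=N'-k$. Put $\mu_i=\rho_i-s\ell-1$ for $1\le i\le n$. We show that $\mu\in S_s(\lambda)$.

The translate $\gamma-s\tau$ ends in a smaller row than $\gamma^*$, so by (ii) the two never meet. Their rows therefore never coincide at equal times, and the row of the translate is always the smaller one. The translate contains the point $(i,\lambda_{i+sm-1}+s\ell)$. At that time $\gamma^*$ has already entered row $i+1$, which it does at time $i+1-\rho_i$. Hence
$$i+1-\rho_i\le i-\lambda_{i+sm-1}-s\ell.$$
This is (S1). In particular μ is a partition, and it is admissible by (iv).

Finally, $(i,\rho_i)$ is not open. So $\lambda_{i+cm}<\rho_i-c\ell\le\lambda_{i+cm-1}$ holds for no $c$ with $1\le i+cm\le N+1$. This gives (S2). ∎

The next section shows that the integer $s$ constructed here equals $w(\lambda)+1$. Thus $w(\lambda)=(N-N')/m$.

## 5. Proofs of Theorems 1 and 2

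**Theorem 1(a).** Suppose $m=1$. A block with one part then has $h=1$, so Proposition 8 gives $v(U_\lambda)\ge N$. Lemma 6 gives the reverse inequality.

Now let $m\ge2$ and take $s$ from Proposition 11. Let $U'$ be $U_\lambda$ with the string of length $\min(N,sm-1)$ based at $1$ substituted. We claim that $v(U')\le s-1$.

If $N<sm$, this follows from Lemma 6. Otherwise choose $\mu\in S_s(\lambda)$. Apply Lemma 7(b) to the component of degree $|\mu|$ in (11). With Lemma 10 this gives $v(U')\le v(\varepsilon^hA_{\lambda\mu})=s-1$.

Combining the claim with (10),
$$w\le v(U_\lambda)\le v(U')\le s-1\le w.\tag{12}$$
So all these numbers are equal, which proves (a).

**Theorem 1(b).** The polynomial $\widehat P_\lambda$ is the reduction of $\varepsilon^{-w}U_\lambda$. By Proposition 8, for minimal blocks,
$$\widehat P_\lambda(z_1\langle\beta^1\rangle,\dots,z_p\langle\beta^p\rangle)=0\quad\text{if }\sum_jh(\beta^j)>w.\tag{13}$$
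Blocks (B1) give the first assertion.

For the second, let $e_j=dm-1$ and $0\le a\le d\ell$. In $K$, setting $x_i=q^{-a}z_j$ is the same as setting $x_i=q^{d\ell-a}t^{dm}z_j$. This joins $x_i$ and $C_d(z_j)$ into $z_jt\langle\beta\rangle$, where $\beta=(d\ell-a,0^{dm-1})$ is of type (B3). The sum in (13) rises from $w$ to $w+1$, so the result vanishes. Hence each of the pairwise nonproportional linear forms $x_i-q^{-a}z_j$ is a factor.

**Theorem 1(c).** Vanishing for $e\ge(w+1)m$ follows from (b). By (12), $\widehat P_\lambda$ does not vanish on a string of length $\min(N,(w+1)m-1)$. Hence it does not vanish on any shorter string. ∎

**Theorem 2.** By (12), the integer $s$ of Proposition 11 is $w+1$, so $S_s(\lambda)\ne\emptyset$. Let $E$ be $\varepsilon^{h-w}$ times the left side of (11). It has coefficients in $\mathcal O$, and its reduction is
$$\overline E=\widehat P_\lambda(x,C_s(1))\Big/\prod_i(x_i)_{s\ell+1}.$$
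Since $(x)_{s\ell+1}$ is a nonzero scalar multiple of $F_s(x,1)$, Theorem 1(b) shows that $\overline E$ is a symmetric polynomial. By (13) with one block of type (B2), it vanishes on every wheel. The wheel theorem gives $\overline E=\sum a_\mu P_\mu$, a finite sum over admissible μ.

Lift each $a_\mu$ to $\tilde a_\mu\in\mathcal O$. Then $E-\sum\tilde a_\mu P_\mu$ has coefficients in $\varepsilon\mathcal O$. Apply Lemma 7(b) in each degree. It shows that $a_\mu$ is the reduction of the coefficient of $P_\mu$ in $E$.

By (11), that coefficient is zero if (S1) fails. Otherwise it is $\varepsilon^{h-w}A_{\lambda\mu}$, which has valuation $b$ by Lemma 10. So $a_\mu\ne0$ exactly when $\mu\in S_s(\lambda)$, and (4) follows. ∎

## 6. Proof of Corollary 3

**(a)** Let $i\le n$ and $i+dm-1\le N$, and put $e=\lfloor(n-i)/k\rfloor+1$. Apply (5) at the indices $i,i+k,\dots,i+(e-1)k$.

If $d\le e$, this gives $\lambda_i-\lambda_{i+dm-1}\ge dr>d\ell$. If $d>e$, it gives
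$$\lambda_i-\lambda_{i+dm-1}\ge(e-1)r+s\ell+1>d\ell,$$
because $(d-s)m\le n-i$ implies $d\le s+e-1$. So there is no resonance with $i\le n$.

For $i>n$ and $i+dm\le N$ we have $\lambda_i-\lambda_{i+dm}\le d\ell$, so $(i,d)$ is not a resonance. Only the $s-1$ pairs with $i>n$ and $i+dm=N+1$ remain. Thus $h\le s-1$.

If $s\ge2$, any $m$ consecutive parts among the last $sm-1$ differ by at most ℓ, and so give a wheel. Thus $w\ge s-1$. Finally $w\le h$, by Theorem 1(a) and because $P_\lambda$ is monic.

**(b)** Let $\lambda=\kappa^{[s]}$ and $\mu\in S_s(\lambda)$. Condition (S2) with $c=0$ gives $\mu_i+s\ell<\lambda_i$, by upward induction on $i$. That is, $\mu_i\le\kappa_i$.

We also have $\mu_i+(s-1)\ell\ge\lambda_{i+k}$. For $s=1$ this is (S1). For $s\ge2$ it follows from (S2) with $c=1$, by downward induction from $i=n$. For $i\le n-k$ it says that $\mu_i\ge\kappa_{i+k}+r$.

Conversely, these inequalities make μ admissible. For $c\le0$ they give
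$$\mu_i+(s-c)\ell\le\kappa_{i+cm}+s\ell<\lambda_{i+cm}.$$
For $1\le c\le s$ they give $\mu_i+(s-c)\ell\ge\lambda_{i+cm-1}$. Indeed, this is trivial if $i+cm-1>n$, and otherwise $\mu_i\ge\kappa_{i+ck}+cr\ge\kappa_{i+cm-1}+c\ell+1$. So (S1) and (S2) hold.

The largest solution is κ and the smallest is $(\kappa_{k+1}+r,\dots,\kappa_n+r,0,\dots,0)$. They coincide exactly when $\kappa=\delta(n)$. ∎

## 7. Proof of Theorem 4

By Corollary 3(a), $h(\lambda)=w(\lambda)=s-1$. Let $L_{\mathbf d}$ and $\Psi_{\mathbf d}$ be the left and right sides of (6). Both are homogeneous in $(x,z)$.

**Step 1: if $\deg\Psi_{\mathbf d}=|\lambda|$, then $L_{\mathbf d}$ is a scalar multiple of $\Psi_{\mathbf d}$.**

By Theorem 1(b), $L_{\mathbf d}$ is divisible by all the $F_{d_j}(x_i,z_j)$. Since $t^m=q^{-\ell}$, the linear factors of $R_{d_i,d_j}(z_i,z_j)$ are, up to scalars,
$$t^bz_j-q^{-a}z_i\qquad\big(1\le b\le k,\ \ -(d_j-1)\ell\le a\le d_i\ell\big).$$
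They are pairwise nonproportional.

Write $a=a'-c\ell$ with $0\le a'\le d_i\ell$ and $0\le c\le d_j-1$. Remove the entry $t^{b+cm}z_j$ from $C_{d_j}(z_j)$. This leaves two strings, possibly empty, of lengths $cm+b-1$ and $(d_j-c)m-b-1$. Together they contribute $c+(d_j-c-1)=d_j-1$ to the sum in Theorem 1(b), just as $C_{d_j}(z_j)$ did.

So Theorem 1(b) applies with the removed entry treated as a free variable. It shows that $L_{\mathbf d}$ vanishes when $t^{b+cm}z_j=q^{-a'}z_i$, that is, when $t^bz_j=q^{-a}z_i$.

Hence $L_{\mathbf d}$ is divisible by the product of all the factors $R$ and $F$ in (6). The quotient is symmetric in $x$, and by (13) it vanishes on wheels in $x$. By hypothesis it is homogeneous of degree $|\delta(n)|$ in $(x,z)$. Apply the wheel theorem to the coefficient of each monomial in $z$. Since every admissible partition contains $\delta(n)$, the quotient is a scalar multiple of $P_{\delta(n)}(x)$.

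We now argue by induction on $p$, for all $n$ at once.

**Step 2: the case $p=1$.** The degrees agree, and $x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ has coefficient $1$ on both sides. Step 1 gives (6).

**Step 3: the case $p\ge2$ with $d_p=1$.** Use (6) for $(d_1,\dots,d_{p-1})$ with $n+k$ free variables, and specialize $k$ of them to $C_1(z_p)$. We have $G_1=1$ and $\prod_bF_d(t^bz_p,z)=R_{d,1}(z,z_p)$. By Step 2,
$$P_{\delta(n+k)}(x,C_1(z_p))=\prod_iF_1(x_i,z_p)\,P_{\delta(n)}(x).$$
This gives (6).

**Step 4: general $d_p$.** Write $d=d_{p-1}$, $e=d_p$ and $z=z_{p-1}$. Put $\mathbf d'=(d_1,\dots,d_{p-2},d+e-1,1)$. Specialize $z_p$ to
$$y=t^{(d-1)m}z=q^{-(d-1)\ell}z.$$
As multisets, $C_d(z)\cup C_e(y)=C_{d+e-1}(z)\cup C_1(y)$. So $L_{\mathbf d}=L_{\mathbf d'}$ under this specialization.

We check that also $\Psi_{\mathbf d}=\Psi_{\mathbf d'}$. Comparing linear factors,
$$F_d(x,z)F_e(x,y)=F_{d+e-1}(x,z)F_1(x,y).$$
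This matches the factors involving the $x_i$. By the definition of $R$, it also matches the products $R_{d_i,d}(z_i,z)R_{d_i,e}(z_i,y)$ for $i\le p-2$. The remaining factors match because
$$\frac{R_{d+e-1,1}(z,y)}{R_{d,e}(z,y)}=\prod_{b=1}^k\prod_{u=1}^{(e-1)\ell}\frac{t^by-q^{-d\ell-u}z}{t^bz-q^{-\ell-u}y}=\prod_{b=1}^k\prod_{u=1}^{(e-1)\ell}\frac{t^{m-b}-q^u}{t^{m-b}-q^{u+(d-1)\ell}}=\frac{G_dG_e}{G_{d+e-1}}.$$
No factor of $\Psi_{\mathbf d}$ vanishes under the specialization, since $t^b$ is not a power of $q$ in $K$ for $1\le b\le k$.

Step 3 applies to $\mathbf d'$. So $L_{\mathbf d}$ and $\Psi_{\mathbf d}$ have the same nonzero specialization, and in particular the same degree. By Step 1 they are proportional, and the specialization shows that the constant is $1$. ∎

## 8. Proof of Theorem 5

Put $q=e^\hbar$, $t=e^{\theta\hbar}$, $\theta=1/\alpha$ and $\eta=\ell+m\theta$. Let $\mathcal A$ be the ring of germs of holomorphic functions of $(\hbar,\eta)$ at $(0,0)$. Since $\gcd(\ell,m)=1$, the line $\eta=0$ parametrizes a Zariski dense subset of Γ. Also $\varepsilon=1-e^{\hbar\eta}$. So $v$ is the order of vanishing along $\eta=0$.

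We have $1-q^at^b=-\hbar(a+b\theta)\phi$, where φ is a unit of $\mathcal A$ equal to $1$ at $\hbar=0$. Each nonzero form $a+b\theta$ is either a unit or a constant multiple of η. Hence a monomial in $q,t$ times a quotient of equally many binomials $1-q^at^b$ is a unit of $\mathcal A$ times a power of η. The exponent is its valuation. This applies to $P_\lambda(\langle0\rangle)$ and to $A_{\lambda\mu}$.

By the tableau formula [M, VI (7.13′)], every coefficient of $P_\lambda$ is a sum of such quotients. So it lies in $\mathcal A[1/\eta]$, and its restriction to $\hbar=0$ is the corresponding Jack coefficient.

By Theorem 1(a), $\eta^{h-w}P_\lambda$ has coefficients in $\mathcal A$. Its restriction to $\hbar=0$ is $\eta^{h-w}P^{(\alpha)}_\lambda$. Its restriction to $\eta=0$ is $(-\hbar)^{w-h}\widehat P_\lambda$. Hence the limits
$$\widehat P^{\,\circ}_\lambda:=\lim_{\eta\to0}\eta^{h-w}P^{(\alpha)}_\lambda=\lim_{\hbar\to0}(-\hbar)^{w-h}\widehat P_\lambda$$
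exist and agree.

Vanishing passes to this limit, and so does divisibility by polynomials that are monic in the $x_i$. This gives Theorem 1(b).

For $\mu\in S_s(\lambda)$, the element $\eta^{h-w}A_{\lambda\mu}$ is a unit of $\mathcal A$. So (4) passes to the limit with all its coefficients nonzero, which gives Theorem 2.

The Jack polynomials on the right of (4) are monic, hence linearly independent. So if $N\ge(w+1)m$, then $\widehat P^{\,\circ}_\lambda$ does not vanish on a cluster of size $(w+1)m-1$. If $N<(w+1)m$, which includes the case $m=1$, then Lemma 6 shows that $\eta^{h-w}P_\lambda(\langle0\rangle)$ is a unit. Then $\widehat P^{\,\circ}_\lambda(1,\dots,1)\ne0$. In both cases $\widehat P^{\,\circ}_\lambda\ne0$. This gives Theorem 1(a) and (c), and Corollary 3 follows.

Finally let $\hbar\to0$ in (6). We have $t^b-q^u\sim-\frac{\hbar}{m}(mu+\ell b)$, and $G_{d_1}\cdots G_{d_p}$ has as many factors as $G_s$. Also
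$$R_{d,e}(z,y)\longrightarrow(-1)^{k(d\ell+1)}(z-y)^{k((d+e-1)\ell+1)}.$$
This gives (7). ∎

**Corollary 12.** *Up to a constant, the least common denominator in $\mathbb Q[\alpha]$ of the coefficients of $P^{(\alpha)}_\lambda(x_1,\dots,x_N)$ is*
$$\prod_{\substack{\ell,m\ge1\\ \gcd(\ell,m)=1}}(\ell\alpha+m)^{h_{\ell,m}(\lambda)-w_{\ell,m}(\lambda)},$$
*where the subscripts show the dependence of $h$ and $w$ on $(\ell,m)$.*

*Proof.* By [KS], $\prod_{(i,j)\in\lambda}\big(\alpha(\lambda_i-j)+\lambda'_j-i+1\big)\,P^{(\alpha)}_\lambda$ is polynomial in α. So all poles lie at negative rational numbers, and Theorem 5 gives their orders. ∎
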